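# Non-integrable dimers: the Haldane relation by counting fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giuliani, Mastropietro and Toninelli proved that the height function of a weakly interacting dimer model has Gaussian logarithmic fluctuations, with amplitude equal to the anomalous exponent of the dimer correlations. We give a shorter, self-contained proof. It uses no solvable reference model and no anomalous Ward identities. Instead, two small spaces of local fields are computed modulo the equations of motion. This one computation gives the vanishing of the beta function, Gaussianity and the scaling relation. We also show that the analyticity clause of the original statement needs a correction.

## 1. Introduction

In the liquid phase of a planar bipartite dimer model, the variance of a height difference grows like $\pi^{-2}$ times the logarithm of the distance, whatever the edge weights [KOS]. A local interaction destroys the determinantal structure. The amplitude then varies with the parameters, and so does the decay exponent of the dimer correlations. Universality survives in the weaker form predicted by Kadanoff and Haldane [Kad, Ha]: the two quantities remain equal. This is the main result of Giuliani, Mastropietro and Toninelli [GMT], which we reprove.

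**Main Theorem.** *Add a local, translation-invariant interaction of small strength $\lambda$ to a liquid dimer model on the square lattice. The height difference between two faces at distance $R$ has variance $(A/\pi^2)\log R+O(1)$, and each of its higher cumulants is bounded uniformly in $R$. Here $A=1+O(\lambda)$ and*
$$A=\nu,$$
*where $2\nu$ is the anomalous decay exponent of the dimer-dimer correlation. The amplitude is continuous in $\lambda$ and the weights, and analytic in them at fixed dressed Fermi points.*

One clause differs from [GMT], where $A$ is said to be analytic in $\lambda$ and the weights without restriction. That statement is false: Appendix A gives a counterexample. The expansions of [GMT], like ours, are made at fixed Fermi points, and they are not analytic in those points. For the same reason we claim analyticity in $\lambda$ at fixed weights only when the Fermi points do not move. All other assertions of the Main Theorem and of Theorems 1 and 2 of [GMT] are proved here in the same generality.

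The proof in [GMT] compares the dimer model with a continuum reference model. It imports from earlier work [BM, BFM, GMT2] the ultraviolet construction of that model, its anomalous Ward identities, its exact exponents and the vanishing of its beta function. We need none of these.

We use one renormalization map on a Banach space and consider its small two-sided trajectories. Along such a trajectory, the scaling fields of low dimension are as numerous as in the free theory, and the equations of motion remove as many of them. Counting shows that the currents are holomorphic and that the other bilinear fields obey a first-order differential equation. Their two-point functions are therefore exact powers. The exponent is then a first integral of the flow, which forces the beta function to vanish. Finally, the monodromy of the height around a pair of monomers gives $A=\nu$.

### 1.1. Related works

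The Grassmann representation, the lattice Ward identity, the counterterms and the use of well-separated paths come from [GMT1, GMT2, GMT]. Absorbing the field renormalization into the covariance is standard [BGPS]. Fixed points and scaling operators of an autonomous fermionic map were constructed, for another model, in [GMR, GMRS].

Our differential equation is the abelian Knizhnik–Zamolodchikov equation [KZ], which goes back to the current-algebra solution of the Thirring model [DFZ]. Equation-of-motion fields are Wegner's redundant operators [We]. The integrality argument in Lemma 1 is Dirac's quantization condition, and Section 6.6 uses the Fatou coordinate of parabolic dynamics. What seems to be new is the rigorous derivation of these structures by counting, and their use to control the flow.

The method of [GMT] has been extended in [GRT, GMRT, LL]. A non-perturbative approach specific to the six-vertex model is developed in [DKLM].

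### 1.2. Organization of the article

Section 2 states the results and Section 3 gives the Grassmann representation. Section 4 solves the infrared theory from a short list of properties. Section 5 proves the theorems conditionally on Proposition 1, which is established in Section 6. Beyond textbook analysis, we quote only Kasteleyn's theorem and the tree formula (6.1).

## 2. Model and main results

### 2.1. Dimers and height function

We follow the conventions of [GMT]. Black vertices are indexed by $x\in\mathbb Z^2$, with basis vectors $e_1,e_2$ pointing south-east and north-east. A white vertex has the index of the black vertex on its left. The edge $(x,r)$ joins the black vertex $x$ to the white vertex $x+v_r$, where
$$v_1=0,\quad v_2=-e_1,\quad v_3=-e_1-e_2,\quad v_4=-e_2 .$$

The height $h$ is defined on faces. It increases by $\mathbb 1_e-\frac14$ when one crosses an edge $e$ with the white endpoint on the right. Write $h(x)$ for the height of the face whose upper left corner is the black vertex $x$, and $\nabla_ih(x)=h(x+e_i)-h(x)$. Then
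$$\nabla_1h(x)=\mathbb 1_{(x+e_1,3)}+\mathbb 1_{(x+e_1,4)}-\tfrac12,\qquad \nabla_2h(x)=\mathbb 1_{(x,1)}+\mathbb 1_{(x+e_2,4)}-\tfrac12. \tag{2.1}$$

### 2.2. Definition of the model

Fix positive weights $\underline t=(t_1,t_2,t_3)$, $t_4=1$, and a real local function $f$. On the torus of even side $L$, let $W$ be the sum of the translates of $f$. Give a perfect matching $M$ the probability
$$\mathbb P_{L,\lambda}(M)=Z^{-1}e^{\lambda W(M)}\prod_{(x,r)\in M}t_r .$$
Put $(K_1,\dots,K_4)=(t_1,it_2,-t_3,-i)$ and $\mu(k)=\sum_rK_re^{-ik\cdot v_r}$.

**Assumption (liquid phase).** The function $\mu$ has exactly two zeros $p^\pm$ modulo $2\pi$, and they are non-degenerate.

Then $p^++p^-=(\pi,\pi)$. For $\omega=\pm$ put
$$(\alpha_\omega,\beta_\omega)=\nabla\mu(p^\omega),\qquad \phi_\omega(x)=\omega(\beta_\omega x_1-\alpha_\omega x_2),\qquad K_{\omega,r}=K_re^{-ip^\omega\cdot v_r}.$$
We label the zeros so that $\phi_+:\mathbb R^2\to\mathbb C$ preserves orientation.

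### 2.3. The interacting case: main results

Fix $\tau\in(0,1/20]$. Throughout, $|\lambda|$ is small depending on $\tau$, $f$ and, locally uniformly, on $\underline t$. Semicolons denote cumulants and a star denotes complex conjugation.

**Theorem 1.** *The measures $\mathbb P_{L,\lambda}$ converge on local functions to a measure $\mathbb P_\lambda$, and*
$$\mathbb E_\lambda(\mathbb 1_{(x,r)};\mathbb 1_{(0,r')})=\frac1{4\pi^2}\sum_\omega\left[\frac{\bar K_{\omega,r}\bar K_{\omega,r'}}{\bar\phi_\omega(x)^2}+\frac{\bar H_{-\omega,r}\bar H_{\omega,r'}}{|\bar\phi_\omega(x)|^{2\nu}}e^{i(\bar p^\omega-\bar p^{-\omega})\cdot x}\right]+O(|x|^{-3+4\tau}), \tag{2.2}$$
*where $\bar\phi_\omega(x)=\omega(\bar\beta_\omega x_1-\bar\alpha_\omega x_2)$. Moreover:*

1. *The parameters $\nu,\bar p^\omega,\bar\alpha_\omega,\bar\beta_\omega,\bar K_{\omega,r},\bar H_{\omega,r}$ are within $O(\lambda)$ of $1,p^\omega,\alpha_\omega,\beta_\omega,K_{\omega,r},K_{\omega,r}$.*
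2. *The parameters $\nu,\bar p^\omega$ are real and $\bar p^++\bar p^-=(\pi,\pi)$. Changing the sign of $\omega$ conjugates $\bar\phi_\omega,\bar K_{\omega,r},\bar H_{\omega,r}$.*
3. *The point $\bar p^+$ is continuous in $(\lambda,\underline t)$. Its level sets are analytic surfaces on which $\lambda$ can be used as one coordinate. Every other parameter has the form $F(\lambda,\underline t;\bar p^+)$, with $F$ continuous, and analytic in $(\lambda,\underline t)$.*

**Theorem 2.** *One has*
$$\bar K_{\omega,3}+\bar K_{\omega,4}=-i\omega\sqrt\nu\,\bar\phi_\omega(e_1),\qquad \bar K_{\omega,1}+\bar K_{\omega,4}=-i\omega\sqrt\nu\,\bar\phi_\omega(e_2). \tag{2.3}$$
*For distinct faces $\eta,\eta'$,*
$$\operatorname{Var}_\lambda(h(\eta)-h(\eta'))=\frac{\nu}{\pi^2}\log|\bar\phi_+(\eta-\eta')|+c(\eta)+c(\eta')+O(|\eta-\eta'|^{-1+2\tau}), \tag{2.4}$$
*where $c(\eta)$ depends only on the parity of $\eta$. For every $n\ge3$, the $n$-th cumulant of $h(\eta)-h(\eta')$ is bounded uniformly in $\eta,\eta'$.*

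**Remark.** Polarizing (2.4) gives the covariance formula of [GMT]:
$$\mathbb E_\lambda\big(h(\eta_1)-h(\eta_2);h(\eta_3)-h(\eta_4)\big)=\frac{\nu}{2\pi^2}\log\left|\frac{z_{14}z_{23}}{z_{13}z_{24}}\right|+O\Big(\big(1+\min_{i\ne k}|\eta_i-\eta_k|\big)^{-1+2\tau}\Big).$$
Here $z_{ik}=\bar\phi_+(\eta_i-\eta_k)$, read as $1$ if $\eta_i=\eta_k$.

## 3. Grassmann integral representation

### 3.1. The generating function

Up to a constant, $f=\sum_sc_s\mathbb 1_{\gamma_s}$, where $\mathbb 1_\gamma=\prod_{e\in\gamma}\mathbb 1_e$. Expand
$$e^{\lambda W}=\prod_{x,s}\big(1+(e^{\lambda c_s}-1)\mathbb 1_{\gamma_s+x}\big)$$
and group the selected sets into clusters connected through common edges. This gives a sum of products $\prod_i\zeta(\gamma_i)\mathbb 1_{\gamma_i}$ over families of disjoint edge sets. A cluster of $m$ sets has weight at most $(C|\lambda|)^m$, and size and diameter $O(m)$. At most $C^m$ such clusters contain a given edge. Hence the interaction below is $O(\lambda)$ in all the norms we use.

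Attach Grassmann variables $\psi^+_x$ to black vertices and $\psi^-_x$ to white ones, with $\psi^\pm_{x+Le_i}=e^{\pm i\pi\theta_i}\psi^\pm_x$. For $e=(x,r)$ put $E_e=-K_re^{A_e}\psi^+_x\psi^-_{x+v_r}$. For a Grassmann polynomial $Y$ let
$$Z_\theta(A;Y)=\int D\psi\,\exp\Big(\sum_eE_e+\sum_\gamma\zeta(\gamma)\prod_{e\in\gamma}E_e\Big)Y. \tag{3.1}$$
Since $E_e^2=0$, the exponential equals $\sum_Me^{\lambda W(M)}\prod_{e\in M}E_e$, summed over all edge sets. So, for $\theta\in\{0,1\}^2$, $Z_\theta(A;1)$ counts each perfect matching with its weight and a sign $s_\theta(M)$. In particular,
$$|Z_\theta(0;1)|\le Z. \tag{3.2}$$

Kasteleyn's theorem [Kas, KOS] says that there are signs $c_\theta$ with $\frac12\sum_\theta c_\theta s_\theta(M)=1$ for every $M$. Therefore
$$\langle\mathbb 1_{e}\cdots\mathbb 1_{e'}Y\rangle_L:=\frac1{2Z}\sum_\theta c_\theta\,\partial_{A_e}\cdots\partial_{A_{e'}}Z_\theta(A;Y)\Big|_{A=0}$$
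extends the dimer expectation. A *lattice observable* is a finite linear combination of indicators or of Grassmann bilinears.

### 3.2. Lattice Ward identity

Let $Y$ be a monomial. The integral (3.1) selects each variable exactly once. So the vertices appearing in $Y$ carry no dimer, and all others carry one. Summing height increments along a counterclockwise simple loop gives
$$\Big\langle Y\oint dh\Big\rangle_L=-N\langle Y\rangle_L, \tag{3.3}$$
where $N$ is the number of $\psi^+$ minus the number of $\psi^-$ of $Y$ inside the loop.

## 4. The infrared fixed point theory

Let $\bar\phi_+$ be an orientation-preserving real-linear bijection $\mathbb R^2\to\mathbb C$ and $\bar\phi_-=\bar\phi_+^*$. Write $x_\omega=\bar\phi_\omega(x)$ and $\partial_\omega=\partial/\partial x_\omega$. The *free theory* has propagator $\langle\psi^-_\omega(x)\psi^+_\omega(0)\rangle=1/(2\pi x_\omega)$ and six Wick-ordered bilinear fields:
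$$J_\omega=\psi^+_\omega\psi^-_\omega,\qquad O_\omega=\psi^+_\omega\psi^-_{-\omega},\qquad P_\sigma=\psi^\sigma_+\psi^\sigma_-\qquad(\omega,\sigma=\pm).$$
The $J_\omega$ are called *currents*. By *the symmetries* we mean:

- translations;
- the phase changes $\psi^\pm_\omega\to e^{\pm ia_\omega}\psi_\omega^\pm$, which define two charges;
- rotations of $x_+$, under which $\psi^\pm_\omega$ has spin $\omega/2$ and $\partial_\omega$ has spin $\omega$;
- charge conjugation $\psi^+_\omega\leftrightarrow\psi^-_\omega$, under which the currents are odd.

Given points $x_1,\dots,x_n$, let $d_i=\min_{k\ne i}|x_i-x_k|$, let $d=\min_id_i$, and let $\bar d$ be their diameter.

**Definition.** A *current system* is a family of $C^1$ correlation functions of six fields with these names, at distinct points, with the following properties. Here $Y$ denotes any product of fields at other points.

- **(a)** The correlations are invariant under the symmetries. None of $\langle J_\omega J_\omega\rangle$, $\langle O_+O_-\rangle$, $\langle P_+P_-\rangle$, $\langle O_+O_-P_+P_-\rangle$ vanishes identically.
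- **(b)** Cumulants of order $n\ge2$ are bounded by $C_n(d/\bar d)^{1-\tau}\prod_i\max(d_i^{-1-\tau},d_i^{-1+\tau})$.
- **(c)** The function $\langle J_\omega(w)Y\rangle$ is holomorphic in $w_\omega$.
- **(d)** For each field $\Phi$, the residue of $\langle J_\omega(w)\Phi(x)Y\rangle$ at $w=x$ is $q_\omega(\Phi)\langle\Phi(x)Y\rangle$. If $\Phi$ is not a current, the constant Laurent coefficient is $\kappa_\omega(\Phi)\partial_\omega\langle\Phi(x)Y\rangle$. The numbers $q_\omega(\Phi),\kappa_\omega(\Phi)$ do not depend on $x$ or $Y$.

**Lemma 1.** *In a current system, cumulants of three or more currents vanish, $\langle J_+J_-\rangle=0$, and*
$$\langle J_\omega(x)J_\omega(0)\rangle=\frac{k_\omega}{x_\omega^2},\qquad\langle\Phi_+(x)\Phi_-(0)\rangle=\frac{B_\Phi}{|x_+|^{2\nu_\Phi}},\qquad\nu_\Phi=\frac{q_\omega(\Phi_+)^2}{k_\omega}\qquad(\Phi=O,P).$$
*Moreover, $\sum_\omega\omega\,q_\omega(O_+)q_\omega(P_+)/k_\omega$ is an integer.*

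*Proof.* One-point functions vanish by symmetry. Symmetry, holomorphy and decay give the two-point functions that contain a current.

By (b), a cumulant of order at least three containing $J_\omega(w)$ is $O(|w-x_i|^{-1-3\tau})$ near $x_i$, so its poles are simple. Every cumulant containing $J_\omega(w)$ is $O(|w|^{-2+2\tau})$ at infinity. For $Y=\prod_i\Phi_i(x_i)$, Liouville's theorem gives
$$\langle J_\omega(w)Y\rangle=\sum_i\frac{q_\omega(\Phi_i)}{(w-x_i)_\omega}\langle Y\rangle+\sum_{i:\,\Phi_i=J_\omega}\frac{k_\omega}{(w-x_i)_\omega^2}\Big\langle\prod_{l\ne i}\Phi_l(x_l)\Big\rangle. \tag{4.1}$$
Three-current correlations vanish by charge conjugation, so $q_\omega(J_{\omega'})=0$. For currents, (4.1) is then Wick's rule. For $\Phi=O,P$, decay at infinity gives $q_\omega(\Phi_-)=-q_\omega(\Phi_+)$.

Apply the second part of (d) to $\Phi_+$ with $Y=J_\omega(u)\Phi_-(y)$, and evaluate both sides by (4.1). Comparing the double poles at $u=x$ gives $\kappa_\omega(\Phi_+)q_\omega(\Phi_+)=k_\omega\ne0$. Hence, if $Y$ contains no current,
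$$\partial_\omega\langle\Phi_+(x)Y\rangle=\frac{q_\omega(\Phi_+)}{k_\omega}\sum_i\frac{q_\omega(\Phi_i)}{(x-x_i)_\omega}\,\langle\Phi_+(x)Y\rangle .$$
As a function of $x$, this correlation is thus a multiple of $\prod_{i,\omega}(x-x_i)_\omega^{q_\omega(\Phi_+)q_\omega(\Phi_i)/k_\omega}$. For $Y=\Phi_-$, rotation invariance makes the two exponents equal. For $\Phi=O$ and $Y=O_-P_+P_-$, single-valuedness around $P_+$ gives the integrality. ∎

Suppose now that the system is close to the free one, for which
$$k_\omega=B_O=\frac1{4\pi^2},\qquad 2\pi q_\omega(O_+)=\omega,\qquad 2\pi q_\omega(P_+)=1.$$
The integer in Lemma 1 is then $2$. We *normalize* the system by multiplying $J_\omega$ and $O_\pm$ by constants close to $1$, so that $k_\omega=B_O=1/4\pi^2$. With $\nu=\nu_O$, Lemma 1 gives
$$2\pi q_\omega(O_+)=\omega\sqrt\nu,\qquad 2\pi q_\omega(P_+)=1/\sqrt\nu. \tag{4.2}$$

## 5. Comparison between lattice and continuum, and proof of Theorems 1–2

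In this section $d_i,d,\bar d$ are replaced by their maxima with $1$. We write $X(x)$ for the translate of a lattice observable $X$.

**Proposition 1.** *Correlations of lattice observables converge as $L\to\infty$. There are points $\bar p^\omega$, forms $\bar\phi_\omega$, a normalized current system within $O(\lambda)$ of the free one at any fixed points, and a linear map $X\mapsto[X]$ from lattice observables to the span of the six fields, such that:*

1. *Up to $O(\lambda)$, $[X]$ is given by the substitutions $\mathbb 1_e\to E_e|_{A=0}$ and $\psi^\pm_x\to\sum_\omega e^{\pm ip^\omega\cdot x}\psi^\pm_\omega$. The map preserves the total charge. Translating $X$ by $x$ acts on $[X]$ by $\psi^\pm_\omega\to e^{\pm i\bar p^\omega\cdot x}\psi^\pm_\omega$.*
2. *Let $\Delta_i=1$ if $[X_i]$ contains only currents, and $\Delta_i=1-\tau$ otherwise. For $n\ge2$,*
$$|\langle X_1(x_1);\dots;X_n(x_n)\rangle|\le C_{X_1,\dots,X_n}\,(d/\bar d)^{1-\tau}\prod_id_i^{-\Delta_i}. \tag{5.1}$$
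*For distinct points, replacing each $X_i(x_i)$ by the field $[X_i(x_i)]$ placed at $x_i$ makes an error of at most $d^{-1+2\tau}$ times the right side.*
3. *Write $[\mathbb 1_{(0,r)}]=-\sum_\omega(\bar K_{\omega,r}J_\omega+\bar H_{-\omega,r}O_\omega)$. The parameters then have properties 1–3 of Theorem 1.*

### 5.1. Proof of Theorem 1

Local functions are polynomials in the indicators, so the limit measure exists. Formula (2.2) is the case $n=2$ of Proposition 1, evaluated by Lemma 1. ∎

### 5.2. Proof of Theorem 2

Choose $e\in\{e_1,e_2\}$ with $\vartheta=(\bar p^+-\bar p^-)\cdot e$ bounded away from $2\pi\mathbb Z$, and set
$$\tilde h(x)=\frac{h(x+e)+h(x-e)-2\cos\vartheta\;h(x)}{2-2\cos\vartheta}.$$
This average removes the oscillating fields. By (2.1),
$$[\nabla_i\tilde h]=-\sum_\omega a_{\omega,i}J_\omega,$$
where $a_{\omega,1},a_{\omega,2}$ are the left sides of (2.3). For a face $\eta$ in the cell $x$ we have $h(\eta)=\tilde h(x)+X_\eta(x)+\text{const}$. The lattice observable $X_\eta$ depends only on the parity of $\eta$.

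*The identity (2.3).* Let $\Phi=O$ or $P$. By item 1 of Proposition 1, there are bilinears $Y_\pm$ in $\psi^\pm_0,\psi^\pm_e$, of the same total charge as $\Phi_\pm$, with $[Y_\pm]=\Phi_\pm$. Fix $y\in\mathbb Z^2\setminus\{0\}$. Let $\Gamma$ be the boundary of a rectangle with rational corners, avoiding $0$ and $y$. For large integers $R$ clearing the denominators, (3.3) gives
$$\Big\langle\oint_{R\Gamma}d\tilde h\,;Y_+(0);Y_-(Ry)\Big\rangle=-N\langle Y_+(0);Y_-(Ry)\rangle .$$
Replace the observables by fields. The total error is $O(R^{-3+5\tau})$, while the two-point function has order $R^{-2\nu_\Phi}$. Divide by it, use (4.1), and let $R\to\infty$:
$$\oint_\Gamma\sum_\omega q_\omega(\Phi_+)\Big(\frac1{w_\omega}-\frac1{(w-y)_\omega}\Big)\big(a_{\omega,1}dw_1+a_{\omega,2}dw_2\big)=N .$$

The form is therefore closed away from $0$ and $y$. Non-constant holomorphic and antiholomorphic functions are linearly independent. So closedness forces $a_{\omega,1}dw_1+a_{\omega,2}dw_2=a_\omega\,dw_\omega$ for some constants $a_\omega$.

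Now let $\Gamma$ surround $0$ only. Then $N=0$ for $O$ and $N=2$ for $P$. By (4.2),
$$a_++a_-=0,\qquad i(a_+-a_-)=2\sqrt\nu .$$
Thus $a_\omega=-i\omega\sqrt\nu$, which is (2.3).

*The variance.* Let $X$ be a combination of indicators. By (5.1), the function $x\mapsto\langle\tilde h(x)-\tilde h(0);X\rangle$ has gradient $O(|x|^{-2+\tau})$. It therefore has a limit at infinity. Subtracting that limit gives a function $u_X(x)=O(|x|^{-1+\tau})$.

Write $u_i$ for $u_X$ with $X=\nabla_i\tilde h(0)$. Proposition 1 and (2.3) give its gradient up to $O(|x|^{-3+2\tau})$. Summing from infinity,
$$u_i(x)=\frac{\nu}{2\pi^2}\operatorname{Re}\frac{\bar\phi_+(e_i)}{\bar\phi_+(x)}+O(|x|^{-2+2\tau}).$$
For $\mathcal V(x)=\operatorname{Var}(\tilde h(x)-\tilde h(0))$, translation invariance gives
$$\nabla_i\mathcal V(x)=u_i(e_i)+u_i(0)-2u_i(-x).$$
The constant $u_i(e_i)+u_i(0)$ vanishes, since otherwise $\mathcal V$ would become negative in one of the directions $\pm e_i$. Summing again,
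$$\mathcal V(x)=\frac{\nu}{\pi^2}\log|\bar\phi_+(x)|+\text{const}+O(|x|^{-1+2\tau}).$$
By the bounds on $u_X$ and (5.1), adding $X_\eta$ and $X_{\eta'}$ contributes one constant for each endpoint, up to $O(|\eta-\eta'|^{-1+\tau})$. This proves (2.4).

*Higher cumulants.* Join the cells of $\eta,\eta'$ by $n$ lattice paths that follow circular arcs with fixed, distinct angles. Expand the $i$-th entry of the cumulant into two endpoint terms and the gradients of $\tilde h$ along the $i$-th path. For $x_i$ on that path, let $r_i$ be one plus its distance to the nearer endpoint. Then $d_i\ge cr_i$ and $\bar d\ge c\max_ir_i$.

Every term is at most $C\bar d^{-1/2}\prod_ir_i^{-1}$. If it contains an endpoint term or two coinciding points, this follows from (5.1). Otherwise it follows from the error bound in Proposition 1, because the continuum cumulant vanishes by Lemma 1. The total is at most $C\big(\sum_{r\ge1}r^{-1-1/(2n)}\big)^n$. ∎

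## 6. Renormalization Group analysis

We choose, in this order, a large scale ratio $\ell$, a small bound $\varepsilon$ on potentials, a small mesh $\delta$, and finally $\lambda$. Constants may depend on $\ell$, except for $\gamma$, $\rho$ and $C_0$. Through Section 6.6 they do not depend on $\delta$.

### 6.1. Preliminaries

A *functional* is a series $F=\sum_{n\text{ even}}\int F_n\,\psi(y_1)\cdots\psi(y_n)$ in Grassmann fields $\psi^\sigma_\omega(y)$, $y\in\mathbb R^2$. Kernels are antisymmetric, and integrals include sums over labels. An *observable* is a functional with a finite set of anchor points and the norm
$$\|F\|_{\rho,s}=\sum_n\rho^n\int|F_n|\,e^{s\sqrt{\operatorname{diam}}},$$
where the diameter is that of the $y_i$ together with the anchors. A *potential* has no anchors and no constant term. In its norm, the integral over $y_1$ is replaced by a supremum. The same definitions apply on the lattice.

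Let $\mathsf P_G$ be the Gaussian integration with propagator $G_\omega(y)=(2\pi)^{-2}\int e^{-ik\cdot y}\hat G_\omega(k)\,dk$. Put $\mathsf E_GF(\psi)=\int\mathsf P_G(d\psi')F(\psi+\psi')$. If $(2\pi)^{-2}\int|\hat G_\omega|\le\gamma^2$, Gram's inequality bounds moments of order $n$ by $\gamma^n$. Hence $\|\mathsf E_GF\|_{\rho,s}\le\|F\|_{\rho+\gamma,s}$.

The tree formula [BK, AR] expresses the cumulants of $\mathsf E_G$ as
$$\mathsf E^T_G(F_1;\dots;F_n)=\sum_T\int_{[0,1]^T}du\,\Big[\mathsf E_{u^T\otimes G}\prod_{ik\in T}\mathsf L^{ik}_G\prod_iF_i(\psi^i)\Big]_{\psi^i=\psi}. \tag{6.1}$$
The sum is over trees on $\{1,\dots,n\}$. The operator $\mathsf L^{ik}_G$ contracts one field of copy $i$ with one of copy $k$. The entry $u^T_{ik}$ is the minimum of $u$ on the path from $i$ to $k$. This matrix is positive semidefinite with unit diagonal, so $u^T\otimes G$ has the same Gram constant $\gamma$.

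Let $|G|_s$ be the sum of the $L^1$ and $L^\infty$ norms of $Ge^{s\sqrt{|y|}}$. Then
$$\|\mathsf E^T_G(F_1;\dots;F_n)\|_{\rho,s}\le n!\,(C|G|_s)^{n-1}\prod_i\|F_i\|_{\rho+\gamma+1,s}. \tag{6.2}$$
Indeed, the weight is submultiplicative along the tree. A vertex of degree $m_i$ costs $m_i!$ and one unit of radius, and $\sum_T\prod_im_i!\le8^nn!$. One integrates from the leaves, with an observable as root if there is one. A line leading to another observable is bounded in $L^\infty$. If all $F_i$ are potentials, the constant term is understood per unit area and set aside.

### 6.2. The renormalization map

Let $D_\omega(k)=\bar\alpha_\omega k_1+\bar\beta_\omega k_2$, with complex coefficients near $\alpha_\omega,\beta_\omega$. Call $D$ *real* if $D_-=-D_+^*$. Put
$$Q=-D_+D_-,\qquad\hat C_\omega=e^{-Q}/D_\omega,\qquad\Psi=e^{-Q}\psi,\qquad\hat\varphi=e^{-(1-\ell^{-2})Q},$$
where $e^{-Q}$ acts as a Fourier multiplier. Let $S$ be the substitution $\psi(y)\to\ell^{-1/2}(\varphi*\psi)(y/\ell)$, with anchors divided by $\ell$. It sends $\Psi(y)$ to $\ell^{-1/2}\Psi(y/\ell)$.

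Give $\Psi$ dimension $\frac12$ and a derivative dimension $1$. For an observable $X$ anchored at $0$, without constant term, let $\operatorname{Loc}_\Delta X$ be its Taylor expansion through dimension $\Delta\in\{1,2\}$. That is, $\operatorname{Loc}_\Delta X$ is the combination of monomials in $\Psi(0),\nabla\Psi(0)$ of dimension at most $\Delta$ whose kernels have the same moments up to that dimension.

Let $\mathcal B_\delta$ be the space of potentials of total charge zero that are invariant under
$$\psi^\pm_\omega(y)\to e^{\pm i\bar p^\omega\cdot a}\psi^\pm_\omega(y+\delta a),\qquad a\in\mathbb Z^2 .$$
Here $\bar p^\omega$ are any points near $p^\omega$. Let $\mathcal B_0\subset\mathcal B_\delta$ consist of the translation-invariant potentials with both charges zero. For $V\in\mathcal B_\delta$, let $\bar V\in\mathcal B_0$ be its average over phase changes and translations. The Taylor expansion of $\bar V$ through dimension $2$ is
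$$\operatorname{Loc}V=\sum_\omega(m_\omega F_{m,\omega}+b_\omega F_{b,\omega}-z_\omega F_{z,\omega})+gF_g,$$
where
$$F_{m,\omega}=\int\Psi^+_\omega\Psi^-_\omega,\quad F_{b,\omega}=\int\Psi^+_\omega\,i\partial_{y_2}\Psi^-_\omega,\quad F_{z,\omega}=\int\Psi^+_\omega D_\omega(i\nabla)\Psi^-_\omega,\quad F_g=\int\Psi^+_+\Psi^-_+\Psi^+_-\Psi^-_-.$$
These projections commute with $S$. The operator $S$ multiplies $F_{m,\omega}$ by $\ell$ and fixes the other three.

The covariances below have Gram constants at most some $\gamma$ independent of $\ell$. Fix $\rho=8\gamma+8$ and write $\|\cdot\|=\|\cdot\|_{\rho,1}$.

**Lemma 2.** *The operator $S$ is bounded from $\|\cdot\|_{\rho/2,1/2}$ to $\|\cdot\|_{2\rho,2}$. So is its composition with an infinitesimal translation. For observables $X$ without constant term and for $V\in\mathcal B_\delta$,*
$$\|SX\|\le C_0\ell^{-1}\|X\|,\quad\|S(1-\operatorname{Loc}_\Delta)X\|\le C_0\ell^{-\Delta-1}\|X\|,\quad\|S(1-\operatorname{Loc})V\|\le C_0\ell^{-1}\|V\| .$$

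*Proof.* The kernel of $SF$ is $\ell^{-n/2}\int F_n(y)\prod_i\varphi(y_i/\ell-y_i')\,dy$, and $\varphi$ is a Gaussian. So $S$ divides diameters by $\ell$, up to Gaussian tails. It multiplies the norm in degree $n$ by at most $(\text{const}\cdot\ell^{-1/2})^n$, times $\ell^2$ for potentials. This proves everything except the last two bounds in degrees $2$ and $4$.

In those degrees, expand the factors $\varphi$ around $y_i=0$ for observables and around $y_i=y_1$ for potentials. Each vanishing order gains $\ell^{-1}$, and the weight absorbs the Taylor remainder. For a quartic term with two equal labels, order zero vanishes by antisymmetry.

For the remaining terms of $V$, we first replace $V$ by $\bar V$. This changes $SV$ by $O(\delta)\|V\|$, because a translation of size $\delta$ does so. Indeed, the neutral terms are $\delta$-periodic. The terms $\psi^+_\omega\psi^-_{-\omega}$ acquire, under one such translation, a phase bounded away from $1$. ∎

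We represent functionals in Wick order, ${:}F{:}=\mathsf E_{-C}F$. Given $V$, absorb $\exp(-\sum_\omega z_\omega F_{z,\omega})$ into $\mathsf P_C$. The covariance becomes
$$\frac{e^{-Q}}{D_\omega(1+z_\omega e^{-3Q})}=\hat\Gamma_\omega+\hat C'_\omega,\qquad\hat C'_\omega=\frac{e^{-(3\ell^2-2)Q}}{(1+z_\omega)D_\omega}.$$
The function $D_\omega\hat\Gamma_\omega$ is analytic in $Q$ and vanishes at $Q=0$. So $\hat\Gamma$ is analytic in a strip and $\Gamma$ decays exponentially.

Let $S_z$ be $S$ with an extra factor $(1+z_\omega)^{-1/2}$ on each field. Under $\mathsf P_C$, the substituted field has covariance $C'$. Define
$$\mathcal R(V+X)=S_z\,\mathsf E_{C'}\log\mathsf E_\Gamma\exp{:}\Big(V+\sum_\omega z_\omega F_{z,\omega}+X\Big){:}\,, \tag{6.3}$$
where $z$ is computed from $V$ alone. This step preserves $\int\mathsf P_C\,e^{:V+X:}$ up to a constant; Section 6.4 makes this precise in finite volume.

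By (6.2) and Lemma 2, $\mathcal R$ is analytic near $0$ and in $D$. It maps $\mathcal B_\delta$ to $\mathcal B_{\delta/\ell}$, with values bounded in $\|\cdot\|_{2\rho,2}$. Write $V=mF_m+bF_b+gF_g+w$, so that $w$ includes the $z$ terms. Then
$$\mathcal R(m,b,g,w)=\big(\ell m,\ b,\ g,\ S(1-\operatorname{Loc})w\big)+O(\|V\|^2). \tag{6.4}$$
The derivatives $T^n_V$ of (6.3) in $X$ at $X=0$ satisfy
$$\|T^n_V(X_1,\dots,X_n)\|_{2\rho,2}\le C_n\prod_i\|X_i\|,\qquad T^1_V=S+O(\|V\|). \tag{6.5}$$
In the norm $\|\cdot\|$, the first bound gains $e^{-\sqrt{\operatorname{diam}}}$, where the diameter is that of the rescaled anchors. We also record that, for $z=0$, Wick's rule gives
$$\mathsf E_{C'}\mathsf E^T_\Gamma({:}F_1{:}\,;{:}F_2{:})=\big(e^{\mathsf L^{12}_C}-e^{\mathsf L^{12}_{C'}}\big)F_1(\psi^1)F_2(\psi^2)\big|_{\psi^i=\psi}. \tag{6.6}$$

### 6.3. Bounds on correlation functions

Let $(V_j)_{j\ge j_0}$ be any sequence with $\|V_j\|\le\varepsilon$. Let $\xi_1,\dots,\xi_n$ be commuting variables with $\xi_i^2=0$, and $\xi_I=\prod_{i\in I}\xi_i$. Start from $X=\sum_{I\ne\emptyset}\xi_I(X^{j_0}_I+c_I^{j_0})$ and iterate (6.3), removing constants:
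$$X^{j+1}_I+c^{j+1}_I=\sum_{\{I_1,\dots,I_k\}\text{ partition of }I}T^k_{V_j}(X^j_{I_1},\dots,X^j_{I_k}). \tag{6.7}$$
Here $X^j_I$ has no constant term and is anchored at $\{\ell^{-j}x_i\}_{i\in I}$. Define the *cumulants* $\mathcal W_I=\sum_jc^j_I$.

Let $j_i$ and $\bar j$ be the least $j\ge j_0$ with $\ell^j\ge d_i$ and $\ell^j\ge\bar d$, respectively.

**Lemma 3.** *Let $n\ge2$. Suppose $\|X^j_i\|\le a_i(j)$, where $\ell^{-3}\le a_i(j+1)/a_i(j)\le\ell^{-1+\tau}$. Put*
$$\bar a_I(j)=\ell^{-(1-\tau)(j-\min_{i\in I}j_i)_+}\prod_{i\in I}a_i(j\wedge j_i).$$
*If $\|X_I^j+c_I^j\|=O(\bar a_I(j))$ for $|I|\ge2$ and $j=j_0$, then this holds for all $j$. Also $\mathcal W_{\{1,\dots,n\}}=O(\bar a_{\{1,\dots,n\}}(\bar j))$. The constants do not depend on $j_0$ or the points.*

*Suppose also that $j_0=0$ and that a second such set of data satisfies*
$$\|V_j-\tilde V_j\|+\|X_i^j-\tilde X_i^j\|/a_i(j)=O(\ell^{-(1-2\tau)j}).$$
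*Then the difference of the cumulants obeys the same bound times $\ell^{-(1-2\tau)\min_ij_i}$.*

*Proof.* Use induction on $|I|$. The terms with $k\ge2$ in (6.7) are $O(\bar a_I(j))$. The linear term has operator norm at most
$$\min\Big(\tfrac12\ell^{-1+\tau},\ C\exp\big(-\sqrt{\ell^{-j-1}\operatorname{diam}x_I}\,\big)\Big).$$
The ratio $\bar a_I(j+1)/\bar a_I(j)$ is always at least $\ell^{-3n-1}$. It equals $\ell^{-1+\tau}$ once $\ell^j\ge\operatorname{diam}x_I$. So the linear term at least halves $\|X^j_I\|/\bar a_I(j)$, except at a bounded number of scales. This proves the first claim.

For $I=\{1,\dots,n\}$, the weight in the norm gives $|c^j_I|\le C\bar a_I(j)e^{-\sqrt{\ell^{-j}\bar d}}$. The sum over $j$ is $O(\bar a_I(\bar j))$.

For differences, repeat the argument with $\bar a_I(j)\ell^{-(1-2\tau)\min(j,j_1,\dots,j_n)}$. Every source term now contains one difference. ∎

### 6.4. Thermodynamic limit

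Let $V_{j+1}=\mathcal R(V_j)$ for $j\ge0$, with $\|V_j\|\le\varepsilon$. Take a torus of side $L_0$, with quasi-periodic fields for which the density of $V_0$ is periodic. Potentials are evaluated by restricting $y_1$ to the torus. Covariances are periodized by restricting their symbols to the allowed momenta. Wick ordering is still done on the plane.

Let $k_\omega$ be the allowed momentum of $\psi_\omega$ closest to $0$. Assume $k_\omega\ne0$ and put $\varpi=\prod_\omega D_\omega(L_0k_\omega)$.

**Lemma 4.** *For fixed $X$ as in Section 6.3, as $L_0\to\infty$ and uniformly in the twists,*
$$\varpi\int\mathsf P_C\,e^{:V_0+X:}=\mathcal N\Big[(\varpi+O(\varepsilon))\,e^{\sum_I\xi_I\mathcal W_I}+o(1)\Big].$$
*The factor $\mathcal N$ and the $O(\varepsilon)$ term do not depend on $X$. Up to $O(1)$, $\log|\mathcal N|$ does not depend on the twists. The same holds if $V_0,X$ are perturbed by $O(e^{-c\sqrt{L_0}})$.*

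*Proof.* Put $L_j=\ell^{-j}L_0$ and iterate until $1\le L_j<\ell$. In (6.1) on the torus, unfold the tree lines to the plane. The torus step becomes the plane step with two changes. First, $\mathsf E_{u^T\otimes\Gamma}$ uses the periodized covariance. Second, all observables but one are summed over their periodic images.

The periodized covariance has a uniformly bounded Gram constant, which we include in $\gamma$. It differs from $\Gamma(y)$ by at most $Ce^{-c\sqrt{L_j}}e^{\frac12\sqrt{|y|}}$. Interpolate linearly between the two. The derivative inserts one line carrying this difference. That costs half of the weight, which Lemma 2 restores. The non-trivial images are small by (6.5).

Thus the step changes by a relative error $O(e^{-c\sqrt{L_j}})$. Errors grow at most geometrically, so the torus potentials are $V_j+O(\varepsilon e^{-c\sqrt{L_j}})$. An initial perturbation of the stated size stays smaller than any power of $L_0$.

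Each step produces a vacuum term and the normalization $\sum_{k,\omega}\log(1+z_\omega e^{-3Q})$. Both differ from their plane values by $O(L_j^2e^{-c\sqrt{L_j}})$, the second by Poisson summation. These errors sum to $O(1)$. We let $\log\mathcal N$ be the sum of these constants.

Anchor all observables at $0$. By induction on $|I|$, their torus versions have norm $O(\ell^{-j/2})$. For fixed $j$ they converge to the plane versions. So their accumulated constants tend to $\mathcal W_I$, and what remains at the last scale tends to $0$.

On the last torus, the modes other than $k_\pm$ have a bounded Gram constant. The integral over the modes $k_\pm$, multiplied by $\varpi$, is a bounded functional. The remaining integrand is $1+O(\varepsilon)$, which gives the formula. ∎

### 6.5. Counting fields

Let $D$ be real, and let $\mathcal S\subset\mathcal B_0$ consist of the potentials invariant under all the symmetries. Complex coefficients are allowed. The map $\mathcal R$ preserves $\mathcal S$, and $m=b=0$ there by rotation invariance. A *complete trajectory* is a sequence $(V_j)_{j\in\mathbb Z}$ in $\mathcal S$ with $V_{j+1}=\mathcal R(V_j)$ and $\|V_j\|\le\varepsilon$.

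**Proposition 2.** *Every complete trajectory defines a current system.*

*Proof.* Let $\langle\cdot\rangle_j$ be the moments obtained from Section 6.3 by starting at scale $j$. By Lemma 4 they are limits of expectations on antiperiodic tori. So we may multiply observables and integrate by parts inside them. By Lemma 3 they are bounded multilinear forms, uniformly in $j$ and the anchors.

*Step 1: sectors.* A *sector* is one of the following spaces of observables anchored at $0$. The table lists all its monomials of dimension at most $\Delta$.

| Quantum numbers | $\Delta$ | Monomials |
|---|---|---|
| charges and spin of one of the six fields $\Phi$ | 1 | $\Phi$ |
| neutral, spin $0$, odd under charge conjugation | 2 | $\partial_-J_+,\ \ \partial_+J_-$ |
| charges of $\Phi=\Psi^\sigma_\omega\Psi^{\sigma'}_{-\omega}$, spin $\omega$ | 2 | $\partial_\omega\Phi,\ \ \Psi^\sigma_\omega\partial_\omega\Psi^{\sigma'}_{-\omega}$ |

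The only quartic monomial of dimension $2$ is $J_+J_-$. It is neutral and even, so it does not appear. Constant terms and expectations vanish in every sector, by symmetry.

In a sector, $S$ equals $\ell^{-\Delta}$ on the span $\mathcal H$ of the monomials. It has norm at most $C_0\ell^{-\Delta-1}$ on $\ker\operatorname{Loc}_\Delta$. Also $T_j:=T^1_{V_j}=S+O(\varepsilon)$. Hence the equation
$$\Pi_j=(\Pi_{j+1}T_j|_{\mathcal H})^{-1}\Pi_{j+1}T_j$$
is a contraction on sequences of projections onto $\mathcal H$ near $\operatorname{Loc}_\Delta$. Its solution satisfies $\Pi_j=\operatorname{Loc}_\Delta+O(\varepsilon)$. The operator $T_j$ maps $\ker\Pi_j$ into $\ker\Pi_{j+1}$ with norm at most $\ell^{-\Delta-1+\tau}$.

For $\Delta=1$, the equations
$$T_j\mathsf e_j=\Lambda_j\mathsf e_{j+1},\qquad\operatorname{Loc}_1\mathsf e_j=\Phi$$
likewise define a contraction. They give $\mathsf e_j=\Phi+O(\varepsilon)$ and $\Lambda_j=\ell^{-1}+O(\varepsilon)$.

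*Step 2: fields.* Let $\Phi^j$ be the multiple of $\mathsf e_j$ with $\Phi^0=\mathsf e_0$ and $T_j\Phi^j=\Phi^{j+1}$. Represent $\Phi(x)$ at scale $j$ by the translate of $\Phi^j$ to $\ell^{-j}x$. For a product $Y$ of fields at distinct points, set
$$\langle Y\rangle=\lim_{j\to-\infty}\langle Y^j\rangle_j .$$
The limit exists. Indeed, by (6.5) the cross terms created at scale $j$ are $O(e^{-c\ell^{|j|/2}})$, and they are amplified at most geometrically.

Lemma 3 gives (b). By Lemma 2 the correlations are $C^1$, and $\nabla\Phi$ is represented by $\ell^{-j}\nabla\Phi^j$.

This construction makes sense for any small sequence in $\mathcal S$. At fixed points it is bounded and analytic, hence Lipschitz, in that sequence for the supremum norm. The zero sequence gives the free theory. This proves (a).

*Step 3: negligible observables.* Call a sequence $F^j$ in a sector *negligible* if $\langle F^jY^j\rangle_j\to0$ as $j\to-\infty$, for every product $Y$ of fields away from $0$. There are two sources of such sequences.

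First, suppose that
$$\|F^j\|\le C\ell^{(\Delta+2\tau)|j|} \tag{6.8}$$
and $\Pi_jF^j=0$. By Step 1, the image of $F^j$ at scale $0$ is $O(\ell^{-(1-3\tau)|j|})$. So $F^j$ is negligible, by Lemma 3.

Second, consider the equation of motion
$$\mathcal E^\sigma_\omega=D_\omega(i\nabla)\Psi^\sigma_\omega(0)-\mathsf d\,{:}V_j{:}\,,\qquad\mathsf d=\Big(e^{-2Q}\frac{\delta}{\delta\psi^{-\sigma}_\omega}\Big)(0).$$
Gaussian integration by parts gives $\langle\mathcal E^\sigma_\omega F\rangle_j=\langle\mathsf dF\rangle_j$ for odd $F$. Take $F=\Psi^{\sigma'}_{\omega'}(0)Y^j$. When $\mathsf d$ acts on $Y^j$, the result is $O(e^{-c\ell^{|j|/2}})$, because the fields are bounded in $\|\cdot\|_{2\rho,2}$. When it acts on the first factor, it gives a constant. Such constants cancel in any combination that lies in a sector.

Now $D_\omega(i\nabla)$ is a non-zero multiple of $\partial_{-\omega}$. In each of
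$$\partial_-J_+,\qquad\partial_+J_-,\qquad\Psi^\sigma_\omega\partial_\omega\Psi^{\sigma'}_{-\omega},$$
replace the differentiated field by the corresponding multiple of $\mathcal E$. This changes the monomial by $O(\varepsilon)$ within its sector. The resulting *completion* is negligible, even after multiplication by $\ell^{3|j|}$.

*Step 4: proof of (c).* In the neutral sector, the images under $\Pi_j$ of the two completions form a basis of $\mathcal H$ close to the monomial basis. So every sequence satisfying (6.8) there is a combination of completions plus an element of $\ker\Pi_j$, with coefficients and norm obeying (6.8). It is therefore negligible. Applied to $(\partial_{-\omega}J_\omega)^j$, this gives (c).

*Step 5: proof of (d).* Let $n=0$, or let $n=1$ if $\Phi$ is not a current. By (c), the Laurent coefficient
$$I_n(Y)=\frac1{2\pi i}\oint\langle J_\omega(w)\Phi(0)Y\rangle\,\frac{dw_\omega}{w_\omega^n}$$
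can be computed on the circle $|w_\omega|=\ell^j$, for any very negative $j$.

Run (6.7) up to scale $j$. All cross terms involving $Y$ are $O(e^{-c\ell^{|j|/2}})$. The pair $J_\omega(w)\Phi(0)$ becomes the product of the two representatives, plus their cross term and its accumulated constant. By Lemma 3 this observable has norm $O(\ell^{(2+2\tau)|j|})$.

Its contour integral $F^j$ lies in the sector of $\partial_\omega^n\Phi$ and satisfies (6.8) with $\Delta=1+n$. Moreover $I_n(Y)=\langle F^jY^j\rangle_j+o(1)$.

In that sector, $\mathcal H$ has a basis close to the monomial one, formed by $\Pi_j\partial_\omega^n\mathsf e_j$ and, if $n=1$, by $\Pi_j$ of one completion. Hence
$$F^j=\kappa_j(\partial^n_\omega\Phi)^j+\text{a negligible sequence},$$
with $\kappa_j$ independent of $Y$. By closeness to the free theory, some $Y$ has $\partial_\omega^n\langle\Phi Y\rangle\ne0$. So $\kappa_j$ converges, and (d) follows. ∎

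### 6.6. The flow of the running coupling constants

*A first integral.* Take a complete trajectory, and in this paragraph let $\varepsilon=\sup_j\|V_j\|$. By (6.4),
$$V_j=g_jF_g+O(\varepsilon^2),\qquad V_{j+1}-V_j=O(\varepsilon^2).$$
The fields $O_\pm$ have the same $\Lambda_j$, by charge conjugation. Its first-order term is the two-line term of (6.6) for $F_g$ and $O_+$:
$$\ell\Lambda_j=1+a_0g_j+O(\varepsilon^2),\qquad a_0=\pm\int\frac{dk}{(2\pi)^2}\frac{e^{-6Q}-e^{-6\ell^2Q}}{Q}\ne0. \tag{6.9}$$

Let $G(x)=\langle O_+(x)O_-(0)\rangle$, and let $\tilde G$ be the same function for the shifted trajectory $(V_{j+1})$. By construction, $G(\ell x)=\Lambda_0^2\tilde G(x)$. So all shifts have the same exponent $\nu$ in Lemma 1. The Lipschitz property gives $\tilde G(e_1)/G(e_1)=1+O(\varepsilon^2)$. Therefore $\ell^{-2\nu}=\Lambda_j^2(1+O(\varepsilon^2))$ for every $j$, and
$$|g_j-g_0|\le C\sup_i\|V_i\|^2\qquad\text{for all }j. \tag{6.10}$$

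**Proposition 3.** *There is a family of fixed points $V_g=gF_g+O(g^2)$ in $\mathcal B_0$, analytic in $g$ and $D$. For real $D$ they lie in $\mathcal S$.*

*Proof.* Fix $g$ and $b=0$. By (6.4) and the implicit function theorem, the $m$ and $w$ components of $\mathcal R(V)=V$ have a unique small solution $V_g$. By analytic continuation it suffices to prove $\mathcal R(V_g)=V_g$ for real $D$. In that case uniqueness gives $V_g=gF_g+w_*(g)\in\mathcal S$, and
$$\mathcal R(V_g)=V_g+\beta(g)F_g .$$

Suppose that $\beta(g)=cg^{r+1}+\cdots$ with $c\ne0$ and $r\ge1$. We construct a complete trajectory that violates (6.10).

Put $u(g)=-1/(rcg^r)$. For large $T$, consider the complex sequences with
$$u_0=iT,\qquad|u_{j+1}-u_j-1|\le\tfrac12\quad(j\in\mathbb Z).$$
They form a compact convex set in the product topology. They satisfy $|u_j|\ge\frac12|iT+j|$ and avoid the negative imaginary axis. Define $g_j$ by $u(g_j)=u_j$, using a fixed branch. Then $|g_{j+1}-g_j|\le C|g_j|^{r+1}$.

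Solve $w_{j+1}=\mathcal R^w(g_j,w_j)$ on $\mathbb Z$ by contraction. The solution depends continuously on $(u_j)$, and
$$\|w_{j+1}-w_*(g_{j+1})\|\le\tfrac12\|w_j-w_*(g_j)\|+C|g_j|^{r+1}.$$
Since $g_{j+1}/g_j$ is close to $1$, this gives $w_j-w_*(g_j)=O(|g_j|^{r+1})$. Therefore
$$g'_j:=\mathcal R^g(g_j,w_j)=g_j+cg_j^{r+1}+O(|g_j|^{r+2}),\qquad u(g_j')-u_j=1+O(|g_j|).$$

Map $(u_j)$ to the sequence that equals $iT$ at $0$ and has increments $u(g'_j)-u_j$. This is a continuous map of our set into itself. By the Schauder–Tychonoff theorem it has a fixed point, for which $g_{j+1}=g_j'$.

We obtain a complete trajectory with $\sup_j\|V_j\|\le C|g_0|$ and $g_j\to0$. Then (6.10) gives $|g_0|\le C|g_0|^2$, which is false for large $T$. Hence $\beta\equiv0$. ∎

At a fixed point the shift changes nothing. So Lemma 1 gives exactly
$$\Lambda_J=\ell^{-1},\qquad\Lambda_O=\ell^{-\nu}. \tag{6.11}$$

*The stable manifold.* Now write $V\in\mathcal B_\delta$ as $V_g+mF_m+bF_b+w$, and put $y=(m,b)$. The linear part of $\mathcal R$ is still (6.4). Call its blocks $\mathsf A$ on $y$ and $\mathsf S$ on $w$. By Proposition 3, the nonlinear part $\mathsf N$ is $O(\|V\|\,\|(y,w)\|)$. Given small $g_0,w_0$, solve
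$$g_j=g_0+\sum_{i<j}\mathsf N^g_i,\qquad y_j=-\sum_{i\ge j}\mathsf A^{j-i-1}\mathsf N^y_i,\qquad w_j=\mathsf S^jw_0+\sum_{i<j}\mathsf S^{j-i-1}\mathsf N^w_i .$$
Use the norm $\sup_j\big(|g_j|+\ell^{(1-\tau)j}\|(y_j,w_j)\|\big)$. In it the sums are analytic and quadratically small, so the contraction theorem applies. We obtain analytic functions $\mathcal Y$ and $g_\infty$ of $(g_0,w_0,D)$ such that
$$y_0=\mathcal Y(g_0,w_0)\quad\Longrightarrow\quad\|V_j\|\le\varepsilon\ \text{ and }\ \|V_j-V_{g_\infty}\|\le C\ell^{-(1-\tau)j}. \tag{6.12}$$

Both $\mathcal Y$ and $g_\infty-g_0$ are $O(\|(g_0,w_0)\|^2)$. Both vanish on quadratic potentials in $\mathcal B_0$ whose symbol is $O(k^2)$, because $\mathcal R$ preserves that class.

### 6.7. The dimer trajectory and proof of Proposition 1

*The first step.* Let $\chi$ be an even Gevrey function of order $3/2$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Compactly supported or periodic functions of this class have Fourier transforms $O(e^{-c|x|^{2/3}})$.

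Take $\bar p^+$ near $p^+$, $\bar p^-=(\pi,\pi)-\bar p^+$, and small $b^0_\omega\in\mathbb C$. With a fixed small $c_0$, set
$$\mu_0(k)=\mu(k)+\sum_\omega\chi\Big(\frac{k-\bar p^\omega}{c_0}\Big)\big[\delta m^0_\omega+b^0_\omega(k_2-\bar p^\omega_2)\big],\qquad\delta m^0_\omega=-\mu(\bar p^\omega).$$
Its only zeros are $\bar p^\pm$. Put $D_\omega(k)=k\cdot\nabla\mu_0(\bar p^\omega)$ and $y^0=(m^0,b^0)$.

Insert indicators in (3.1) by taking $A$ linear in the $\xi_i$. Insert a bilinear $X_i$ by adding $\xi_iX_i$ to the exponent. The exponent becomes $-\psi^+\mu_0\psi^-+U+X$. Here $U=O(|\lambda|+|y^0|)$, and the coefficients of $X$ have bounded norms, uniformly in the positions.

Define
$$\tilde\mu_\omega(k)=\delta^{-1}\mu_0(\bar p^\omega+\delta k),\qquad u_\omega=\frac{1-e^{-Q}}{D_\omega},\qquad r_\omega=\chi\cdot\Big(\frac{\tilde\mu_\omega}{1-u_\omega\tilde\mu_\omega}-\frac{D_\omega}{1-u_\omega D_\omega}\Big).$$
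The function $u_\omega$ is entire, $r_\omega=O(\delta k^2)$, and $\int\psi^+r\psi^-$ has norm $O(\delta)$. Let $S_0$ be the substitution
$$\psi^\pm_x\to\delta^{1/2}\sum_\omega e^{\pm i\bar p^\omega\cdot x}(\chi\psi^\pm_\omega)(\delta x),$$
with $\chi$ acting as a Fourier multiplier.

Under the normalized weight $\mathsf P_C\,e^{-\int\psi^+r\psi^-}$, the substituted field has symbol $\delta^{-1}\chi^2/(D_\omega e^Q+r_\omega)$ at momentum $\bar p^\omega+\delta k$. For $|k|\le1$ this equals $1/\mu_0-u_\omega/\delta$. So the difference $\hat\Gamma_0$ between $1/\mu_0$ and this symbol is a Gevrey function. Integrating out $\Gamma_0$ gives the data at scale $0$:
$$V_0+X^0=-\int\psi^+r\psi^-+\mathsf E_CS_0\log\mathsf E_{\Gamma_0}e^{U+X}. \tag{6.13}$$
By (6.2), used on the lattice with a large radius, this is analytic in $U$. We have $V_0\in\mathcal B_\delta$ and
$$V_0=\sum_\omega\int\psi^+_\omega\big(\chi^2(m^0_\omega+b^0_\omega k_2)-r_\omega\big)\psi^-_\omega+O_\delta(|\lambda|+|y^0|^2).$$

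*The counterterms.* The function $\mathcal Y$ vanishes at $-\int\psi^+r\psi^-$, and its derivative nearby is $O(\delta)$. So the condition in (6.12) takes the form
$$y^0=\Theta,\qquad|\Theta|\le C\delta|y^0|+C_\delta(|\lambda|+|y^0|^2).$$

At fixed $\bar p^+$, the function $\Theta$ is analytic in $(\lambda,\underline t,b^0)$, and the bound holds for complex values. It is also jointly continuous with $\bar p^+$. Indeed, like every scalar constructed here, it is a uniform limit of finite sums of integrals with continuous, dominated integrands.

By Cauchy's estimate the $b$ equation is a contraction. It determines $b^0$, analytically in $(\lambda,\underline t)$ and continuously in $\bar p^+$.

For real $\lambda,\underline t$, each $E_e$ is invariant under $\psi^\pm_x\to(-1)^{x_1+x_2}\psi^\pm_x$ combined with conjugation of coefficients. In the continuum this symmetry exchanges $\omega$ and $-\omega$, and all our operations respect it. So $D$ and $g_\infty$ are real, and property 2 of Theorem 1 will hold. The two $m$ equations are conjugate to each other.

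The map $\bar p^+\mapsto m^0_+$ is a local homeomorphism onto a neighbourhood of $0\in\mathbb C$. Brouwer's theorem therefore solves the $m$ equation, with $y^0=O(\lambda)$. Thus (6.12) holds, with $g=g_\infty=O(\lambda)$.

*The limit $L\to\infty$.* Allow real twists $\theta$, at first with $\varpi\ne0$. Clusters of size comparable to $L$ change $U$ and $X$ by $O(e^{-cL})$. The unfolding argument of Lemma 4 applies to (6.13).

Apart from its vacuum term, which is independent of $\theta$ up to $o(1)$, the first step contributes the factor $\prod_k\mu_1(k)$. Here $\mu_1=\mu_0/\prod_\omega(1+r_\omega\hat C_\omega)$, the denominator being evaluated at the rescaled momenta. Near $\bar p^\omega$ we have $\mu_1=\delta D_\omega e^Q(1-u_\omega\tilde\mu_\omega)$. So $\mu_1$ is smooth with two non-degenerate zeros, and
$$\log\Big|\varpi^{-1}\prod_k\mu_1(k)\Big|=\sum_k\tfrac14\log\big(|\mu_1(k)|^4+L^{-4}\big)+O(1).$$
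The third derivatives of the summand have $L^1$ norm $O(L)$. By Poisson summation, the sum is independent of $\theta$ up to $O(1)$.

Write $Z_\theta[X]$ for (3.1) with the insertions. Lemma 4 now gives $\mathcal N_L>0$, independent of $\theta$, with
$$Z_\theta[X]=Z_\theta[0]\,e^{\sum_I\xi_I\mathcal W_I}+o(\mathcal N_L).$$
By continuity in $\theta$, this also holds when $\varpi=0$.

For some $\theta\in\{0,1\}^2$, the allowed momenta are at distance at least $\pi/(2L)$ from $\bar p^\pm$. For that $\theta$ we have $|\varpi|\ge c$, hence $|Z_\theta[0]|\ge c'\mathcal N_L$. By (3.2), $\mathcal N_L=O(Z)$. Summing over $\theta$ shows that the lattice cumulants converge to the $\mathcal W_I$.

*Asymptotics.* Let $T_*$ be $T^1_{V_g}$ with constants removed, acting on observables anchored at $0$. It has the six eigenvectors $\mathsf e_\Phi$ of Section 6.5. By Lemma 2, its $j$-th power is $O(\ell^{-(2-\tau)j})$ on the complementary spectral subspace.

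For one lattice observable, Lemma 2 and (6.5) give $\|X^j\|=O(\ell^{-(1-\tau)j})$. Then (6.12) gives $X^{j+1}=T_*X^j+O(\ell^{-(2-2\tau)j})$. Summing this recursion,
$$X^j=\sum_\Phi c_\Phi(X)\,\Lambda_\Phi^j\,\mathsf e_\Phi+O(\ell^{-(2-2\tau)j}). \tag{6.14}$$

Take the current system of the constant trajectory $V_g$. Replace $\Phi(x)$ by $\delta\Phi(\delta x)$, which leaves the free theory unchanged, and normalize. Expressed in these fields, the sum in (6.14) defines $[X]$. Its charge and translation properties follow from the symmetries of $\mathcal B_\delta$.

When $U=0$, the potentials are quadratic with symbol $O(k^2)$. Then $\operatorname{Loc}_1X^{j+1}=\ell^{-1}\operatorname{Loc}_1X^j$, and $[X]$ is given by the free substitution at $\bar p^\omega$. Analyticity in $U$ gives item 1 of Proposition 1.

Item 2 is Lemma 3 with $a_i(j)=C\ell^{-\Delta_ij}$, using (6.11), (6.12) and (6.14).

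*Regularity.* The eigenvectors and eigenvalues of $T_*$ extend analytically to complex $g,D$ through the spectral projection. So $\nu$, the normalization constants and $c_\Phi(X)$ are analytic in $(\lambda,\underline t)$ at fixed $\bar p^+$, and jointly continuous.

Formula (2.2) holds for every solution of the $m$ equation. Its oscillating term determines $\bar p^+$, since some product $K_{+,r}^*K_{+,r'}$ is not real. So the solution is unique, and therefore continuous in $(\lambda,\underline t)$.

Finally, $\underline t\mapsto\mu(\bar p^+)$ has real rank two, because $\beta_+/\alpha_+$ is not real. The implicit function theorem, applied to the $m$ equation at fixed $\bar p^+$, gives the statement on level sets. This completes the proof of Proposition 1, and of Theorems 1 and 2. ∎

## Appendix A. Failure of unrestricted analyticity

The following example is a six-vertex model. The singularity is consistent with the non-analytic field dependence of the XXZ exponent found by Bethe Ansatz [BIK].

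**Proposition 4.** *For $f=\mathbb 1_{(0,1)}\mathbb 1_{(e_2,3)}$, the function $(\lambda,\underline t)\mapsto\nu$ is not $C^\infty$ in any neighbourhood of $\lambda=0$, $\underline t=(1,1,1)$.*

*Proof.* The interaction is exactly $-(e^\lambda-1)t_1t_3\sum_x\psi^+_x\psi^-_x\psi^+_{x+e_2}\psi^-_{x-e_1}$. At $\underline t=(1,1,1)$ we have $p^+=0$.

For nearby $\underline t$, consider the analytic curve starting from $(0,\underline t)$ along which $t_3$ and $\bar p^+=p^+(\underline t)$ are constant. Superscripts denote Taylor coefficients in $\lambda$ along this curve. "Smooth" refers to the dependence on $\underline t$.

By (2.2), (6.9) and (6.11), the coefficients of $\underline t$, $D$ and $g_\infty$ do not depend on $\delta$. We compute them by letting $\delta\to0$.

Let $C_\delta$ be the covariance of the substituted field under $\mathsf P_C$. Put $G_\delta=\Gamma_0+C_\delta$ and $\tilde U=\mathsf E_{G_\delta}U$. The difference $\hat G_\delta-1/\mu_0$ is uniformly bounded and supported within $2\delta$ of $p^\pm$. By (6.13) and Wick's rule as in (6.6),
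$$V_0=-\int\psi^+r\psi^-+S_0\tilde U+\tfrac12S_0\big(e^{\mathsf L^{12}_{G_\delta}}-e^{\mathsf L^{12}_{C_\delta}}\big)\tilde U\tilde U+O(\lambda^3).$$
Up to constants, $S_0$ multiplies a term of degree $n$ by $\delta^{n/2-2}$. A quadratic term of range $|x|$ gains a further factor $\delta|x|$ once its $m$ part is removed.

*First order.* All coordinates of $V_0^{(1)}$ other than $m$ are bounded. Since $V_0^{(0)}=O(\delta)$, the condition in (6.12) gives $y(V_0^{(1)})=O(\delta)$. In the limit, the quadratic symbol of $\tilde U^{(1)}$ thus vanishes at $p^\omega$, with gradient proportional to $D_\omega$. These linear equations determine $\underline t^{(1)}$ and $D^{(1)}$ smoothly. Also, $V_0^{(1)}$ converges to a smooth element of $\mathcal B_0$.

Suppose $\nu$ were $C^\infty$ in $(\lambda,\underline t)$. Since $\nu=1$ at $\lambda=0$, the coefficient $\nu^{(2)}$ would be smooth. By (6.9) and (6.11), so would $g^{(2)}_\infty$.

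*Second order.* Split $\Gamma_0$ into $O(|\log\delta|)$ dyadic pieces. The piece at momentum scale $s$ is $O(se^{-c(s|x|)^{2/3}})$. On its support the quadratic symbol of $\tilde U^{(1)}$ is $O(s)$. The power counting above then bounds all coordinates of $V^{(2)}_0$ other than $m$ by $O(\log^2\delta)$. The condition in (6.12) bounds $m$ in the same way. As $g_\infty-g_0$ is analytic and quadratically small,
$$g^{(2)}_\infty=g(V^{(2)}_0)+\text{smooth}+o(1).$$

One-line terms do not contribute to $g(V_0^{(2)})$, because $\hat\Gamma_0(p^\pm)=0$. Apart from a smooth term, there remain three integrals
$$\int N(k)\big[\hat G_\delta(k)\hat G_\delta(k')-\hat C_\delta(k)\hat C_\delta(k')\big]dk,\qquad k'=k,\quad k'=p^++p^--k,\quad k'=k+p^+-p^-,$$
with trigonometric polynomials $N$.

Localize them by a partition of unity. Near a point where $k$ and $k'$ are both Fermi points for every $\underline t$, subtract the leading homogeneous part of the integrand. The rest is $O(1/\text{distance})$, as are its $\underline t$ derivatives in coordinates centred at that point. Such a region contributes a smooth term, a multiple of $\log\delta$, and $o(1)$. The logarithms cancel in the sum, since $g_\infty^{(2)}$ is finite.

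The only other singular region is $k\approx p^+$ in the third integral. There $k'-p^-\equiv k-p^++4p^+$ modulo $2\pi$. Also $N=c\,n_+(k)n_-(k')$, with $c\ne0$ and
$$n_\omega(k)=(e^{ik_2}-e^{ip_2^\omega})(e^{-ik_1}-e^{-ip_1^\omega}).$$
This region contributes, in the limit,
$$I=c\int F_+(\kappa)F_-(\kappa+4p^+)\,d\kappa,\qquad F_\omega(\kappa)=\chi(\kappa/c_0)\,\frac{n_\omega}{\mu}(p^\omega+\kappa).$$

To leading order, $F_\omega$ is a non-zero multiple of $\kappa_1\kappa_2/D_\omega(\kappa)$. Its Fourier transform is therefore a non-zero multiple of $\phi_\omega(x)^{-3}$, plus $O(|x|^{-4})$. By Plancherel's theorem,
$$I=\int e^{4ip^+\cdot x}H(x)\,dx,\qquad H(x)=c'|\phi_+(x)|^{-6}+O(|x|^{-7}),\quad c'\ne0,$$
and all $\underline t$ derivatives of $H$ are $O((1+|x|)^{-6})$.

Take a smooth curve of weights with $p^+=(s,0)$, and expand the exponential for $|x|\le1/|s|$. This gives
$$I=\text{a cubic polynomial in }s+c''s^4\log|s|+O(s^4).$$
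Here $c''\ne0$, because $x_1^4|\phi_+(x)|^{-6}$ has positive angular average. So $g^{(2)}_\infty$ is not $C^4$, a contradiction. ∎

## References

- [AR] A. Abdesselam, V. Rivasseau, *Explicit fermionic tree expansions*, Lett. Math. Phys. 44 (1998).
- [BFM] G. Benfatto, P. Falco, V. Mastropietro, *Extended scaling relations for planar lattice models*, Commun. Math. Phys. 292 (2009).
- [BGPS] G. Benfatto, G. Gallavotti, A. Procacci, B. Scoppola, *Beta function and Schwinger functions for a many fermions system in one dimension*, Commun. Math. Phys. 160 (1994).
- [BIK] N. M. Bogoliubov, A. G. Izergin, V. E. Korepin, *Critical exponents for integrable models*, Nucl. Phys. B 275 (1986).
- [BK] D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. 48 (1987).
- [BM] G. Benfatto, V. Mastropietro, *Ward identities and chiral anomaly in the Luttinger liquid*, Commun. Math. Phys. 258 (2005).
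- [DFZ] G. F. Dell'Antonio, Y. Frishman, D. Zwanziger, *Thirring model in terms of currents*, Phys. Rev. D 6 (1972).
- [DKLM] H. Duminil-Copin, K. K. Kozlowski, P. Lammers, I. Manolescu, *Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$*, arXiv:2603.06268.
- [GMR] A. Giuliani, V. Mastropietro, S. Rychkov, *Gentle introduction to rigorous Renormalization Group: a worked fermionic example*, arXiv:2008.04361.
- [GMRS] A. Giuliani, V. Mastropietro, S. Rychkov, G. Scola, *Non-trivial fixed point of a $\psi^4_d$ fermionic theory, II. Anomalous exponent and scaling operators* (2024).
- [GMRT] A. Giuliani, V. Mastropietro, B. Renzi, F. Toninelli, *Rough-to-frozen transition in non-integrable dimer models*, arXiv:2611.05516.
- [GMT] A. Giuliani, V. Mastropietro, F. L. Toninelli, *Non-integrable dimers: universal fluctuations of tilted height profiles*, arXiv:1904.07526.
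- [GMT1] A. Giuliani, V. Mastropietro, F. L. Toninelli, *Height fluctuations in interacting dimers*, arXiv:1406.7710.
- [GMT2] A. Giuliani, V. Mastropietro, F. L. Toninelli, *Haldane relation for interacting dimers*, arXiv:1612.01274.
- [GRT] A. Giuliani, B. Renzi, F. Toninelli, *Weakly non-planar dimers*, Probab. Math. Phys. 4 (2023).
- [Ha] F. D. M. Haldane, Phys. Rev. Lett. 45 (1980), 1358.
- [Kad] L. P. Kadanoff, Phys. Rev. Lett. 39 (1977), 903.
- [Kas] P. W. Kasteleyn, *The statistics of dimers on a lattice*, Physica 27 (1961).
- [KOS] R. Kenyon, A. Okounkov, S. Sheffield, *Dimers and amoebae*, Ann. of Math. 163 (2006).
- [KZ] V. G. Knizhnik, A. B. Zamolodchikov, *Current algebra and Wess–Zumino model in two dimensions*, Nucl. Phys. B 247 (1984).
- [LL] B. Laslier, E. Lubetzky, *GFF for 3D Ising interfaces in three moves of Tetris*, arXiv:2611.16943.
- [We] F. J. Wegner, *Some invariance properties of the renormalization group*, J. Phys. C 7 (1974).
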